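\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\F}{\Z/2\Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\db}{\bar\partial}

\title[Real cycles of higher dimension]{On the integral Hodge conjecture for real varieties: cycles of higher dimension}
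\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every smooth proper real variety and every $k$, we identify the subgroup of the
$k$th homology of the real locus which the real integral Hodge conjecture predicts to be
algebraic. This extends a theorem of Benoist and Wittenberg on $1$-cycles and removes its
Hodge-theoretic hypothesis. For smooth real complete intersections of low degree, we
compute the integral Chow group of $k$-cycles and determine exactly when the conjecture holds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth, proper and geometrically irreducible real variety of dimension~$d$,
and let $G=\mathrm{Gal}(\C/\R)$. A cycle of dimension~$k$ and codimension $l=d-k$ on~$X$
has a Borel--Haefliger class in $H_k(X(\R),\F)$. It is an old problem to describe the
subgroup $H_k^\alg(X(\R),\F)$ of these classes. Benoist and Wittenberg~\cite{BW1}
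approached it through the factorisation
$$
\cl_\R:\CH_k(X)\xrightarrow{\ \cl\ }\Hdg^{2l}_G(X(\C),\Z(l))_0
\xrightarrow{\ \psi\ }H_k(X(\R),\F),
$$
whose middle term consists of the equivariant Hodge classes which obey the topological
condition of Kahn and Krasnov. One says that $X$ satisfies the \emph{real integral Hodge
conjecture for $k$-cycles} if $\cl$ is onto.

When $k=1$ and $H^2(X,\sO_X)=0$, they deduced from this property that $H_1^\alg(X(\R),\F)$
is the orthogonal complement of the classes of the $2$-primary torsion line bundles, together with a
criterion for the existence of a curve of even genus \cite[Theorem~A]{BW1}.
They verified the property for many uniruled threefolds in~\cite{BW2}.
Wu~\cite{Wu} has recently established it, for $1$-cycles, on all varieties whose maximal
rationally connected quotient has dimension at most~$2$.
The present article is about cycles of arbitrary dimension.

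Our first result frees \cite[Theorem~A]{BW1} from both restrictions $k=1$ and $H^2(X,\sO_X)=0$.
Let $T^k\subseteq H^{2k}_G(X(\C),\Z(k))$ be the group of \emph{transcendental} classes,
that is, of those which are orthogonal to all Hodge classes in $H^{2l}(X(\C),\Q(l))$.
Define
$$
\theta:H^{2k}_G(X(\C),\Z(k))\to H^k(X(\R),\F)
$$
by restricting to $X(\R)$, applying the inverse of the total Steenrod square and keeping
the component of degree~$k$. Let $\omega$ be the generator of $H^1(G,\Z(1))$.

\begin{ithm}[see Theorem~\ref{th:duality}]\label{A}
Assume that $X$ satisfies the real integral Hodge conjecture for $k$-cycles.
\begin{enumerate}[(i)]
\item The group $H_k^\alg(X(\R),\F)$ is the orthogonal complement of $\theta(T^k)$.
\item If $k=1$ and $X(\R)=\varnothing$, then $X$ contains a geometrically irreducible curve
of even geometric genus if and only if $\omega^2\in H^2_G(X(\C),\F)$ is not the reduction
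of an element of~$T^1$.
\end{enumerate}
\end{ithm}

The assumption cannot be dropped \cite[\S4.3]{BW1}. It holds for divisors
\cite[Proposition~2.8]{BW1}, so that Theorem~\ref{A} applies to every surface. By~\cite{Wu}, it
also applies to every uniruled threefold. A related duality, for the whole of equivariant
cohomology with $\F$ coefficients and with neither the Hodge condition nor the topological
one, is due to Benoist and Lerbet \cite[\S2.4]{BL}.

For complete intersections of low degree, we decide the conjecture itself.
Let $X\subset\PP^n_\R$ be a smooth complete intersection of degrees
$\delta_1,\dots,\delta_c\geq2$ and let $k\geq 1$.
Let $h_\R\in H^1(X(\R),\F)$ be the hyperplane class, and let $r\geq0$ be the least integer
such that $h_\R^r=0$. Thus $r=0$ if and only if $X(\R)=\varnothing$.

\begin{ithm}[see \S\ref{sec:defect}]\label{B}
Assume that $n\geq3\sum_i(4\delta_i)^k$. The cokernel of the map
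$\cl:\CH_k(X)\to\Hdg^{2l}_G(X(\C),\Z(l))_0$ is a vector space over $\F$ whose dimension is
the number of odd positive integers $j\leq k-r$ such that $j+1$ is not a power of~$2$.
In particular, the real integral Hodge conjecture holds for $k$-cycles on $X$ if and only if
$k\leq r+4$.
\end{ithm}

Failures of the conjecture in codimension~$2$ were known for anisotropic quadrics
\cite[Example~2.5]{BW1}. Those of Theorem~\ref{B} come from the vanishing of powers of~$\omega$
on varieties with no real point, a phenomenon studied systematically in~\cite{BW3}.

In a smaller range we obtain the whole Chow group, and with it the analogue for $k$-cycles
of \cite[Theorem~C]{BW1}. Set $b_k=\dim H_k(X(\R),\F)$.

\begin{ithm}[see \S\ref{sec:chow}]\label{C}
Assume that $n\geq\sum_i(4\delta_i)^{k+1}$. Then $\cl$ is injective on $\CH_k(X)$, and
$$
\CH_k(X)\simeq
\begin{cases}
\Z\oplus(\F)^{b_k-1}&\text{if }k<r,\\
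\Z\oplus(\F)^{b_k+\lfloor\log_2(k-r+1)\rfloor}&\text{if }k\geq r.
\end{cases}
$$
The image of its torsion subgroup by $\cl_\R$ is the orthogonal complement of
$H^k_\alg(X(\R),\F)$.
\end{ithm}

With rational coefficients, the small Chow groups of low degree complete intersections
were computed by Paranjape~\cite{Pa} and by Esnault, Levine and Viehweg~\cite{ELV}.
We borrow their use of families of linear spaces. For quadrics, Theorem~\ref{C} agrees
with Rost's computation (see~\cite{KM}). That computation is one of our tools, as is
Beraldo's proof of Lang's conjecture on nonreal function fields~\cite{Be}.

Cycles with real points have to be constructed analytically. We do so by inserting rapidly
oscillating projective spaces into a smooth map and correcting the result by Newton's method.
For maps from curves, the insertion of rational curves is due to Gournay~\cite{Go} and was
developed in \cite{DGX} and~\cite{Wu}. Our estimates adapt Donaldson's use of peak
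sections~\cite{Do} and H\"ormander's use of the Koszul complex~\cite{Ho}.

We do not claim that the bounds on $n$ are optimal. The natural guesses would be the Tsen--Lang
ranges $n\geq\sum\delta_i^k$ for Theorem~\ref{B} and $n\geq\sum\delta_i^{k+1}$ for
Theorem~\ref{C}. Our bounds have these exponents, but lose a factor exponential in~$k$.

Theorem~\ref{A} is proved in \S\ref{sec:duality}. In \S\ref{sec:real}, we construct cycles with
prescribed Borel--Haefliger class. We study cycles with no real point, and deduce
Theorems~\ref{B} and~\ref{C}, in \S\ref{sec:defect} and~\S\ref{sec:chow}.

\section{The image of $\psi$ in arbitrary dimension}\label{sec:duality}

In this section, $X$ is any smooth, proper and geometrically irreducible real variety of
dimension $d=k+l$. We abbreviate $H^*_G(X(\C),-)$ to $H^*_G(X,-)$ and identify
$H_k(X(\R),\F)$ with $H^l(X(\R),\F)$.

\subsection{Restriction to the real locus}

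An equivariant class $\beta$ with coefficients in $\F$ or in $\Z(i)$ determines, by restriction
and reduction modulo~$2$, an inhomogeneous class $\bar\beta\in H^*(X(\R),\F)$.
We set $\Theta(\beta)=\mathrm{Sq}^{-1}(\bar\beta)$, so that $\theta$ is the degree~$k$ component
of~$\Theta$. We shall use the following facts from~\cite{BW1}.
\begin{enumerate}[(a)]
\item The map $\Theta$ is multiplicative and $\Theta(\omega)=1$ (\S1.2).
\item For $j>2d$, one has $H^j_G(X,\Z(i))=\bigoplus_{p\equiv j-i\ (2)}H^p(X(\R),\F)$. If
$\beta$ corresponds to~$u$, then $\bar\beta=u+\mathrm{Sq}^1u$. In particular, $\Theta$ is injective
on this group (\S1.1.3, \S\S1.2.2--1.2.3).
\item A class $\alpha\in H^{2l}_G(X,\Z(l))$ lies in $H^{2l}_G(X,\Z(l))_0$ if and only if
$\Theta(\alpha)$ is homogeneous of degree~$l$. One then sets $\psi(\alpha)=\Theta(\alpha)$, and
one has $\psi\circ\cl=\cl_\R$ (Theorem~1.18 and Remark~1.20~(ii)).
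\item If $p$ is the map from $X$ to the point and $\gamma\in H^j_G(X,\F)$ with $j\geq2d$, then
$p_*\gamma=\deg(\Theta(\gamma))\,\omega^{j-2d}$ (Proposition~1.22).
\end{enumerate}
Let $(\alpha\cdot\beta)\in\Z$ denote the intersection number on $X(\C)$. By (a), (c) and~(d),
\begin{equation}\label{eq:congruence}
(\alpha\cdot\beta)\equiv\langle\psi(\alpha),\theta(\beta)\rangle\pmod 2
\end{equation}
for all $\alpha\in H^{2l}_G(X,\Z(l))_0$ and $\beta\in H^{2k}_G(X,\Z(k))$.

\subsection{A Gysin sequence}

Fix an even integer $N>2d+2$ and let $G$ act antipodally on $S^{N-1}$. The closed manifold
$X'=(X(\C)\times S^{N-1})/G$ has orientation sheaf $\Z(d)$, and its cohomology agrees with
$H^*_G(X,-)$ in degrees $<N-1$. Put
$$
\Lambda_k(X)=H_{2k}(X',\Z(k))=H^{2l+N-1}(X',\Z(l)).
$$
The equivariant Gysin sequence of $X(\C)\times S^{N-1}\to X(\C)$ reads
\begin{multline}\label{eq:gysin}
H^{2l+N-1}_G(X,\Z(l))\to\Lambda_k(X)\xrightarrow{\ \nu\ }H^{2l}_G(X,\Z(l))\\
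\xrightarrow{\ \omega^N\ }H^{2l+N}_G(X,\Z(l))\to H_{2k-1}(X',\Z(k)).
\end{multline}
By (a), (b) and~(c), the image of $\nu$ is $\Ker(\psi)$. If one forgets the action of~$G$, the
class $\nu(z)$ is Poincar\'e dual to the image in $X(\C)$ of the transfer of $z$ to the double cover
$X(\C)\times S^{N-1}$. Hence
\begin{equation}\label{eq:transfer}
(\nu(z)\cdot\beta)=2\langle z,\beta\rangle.
\end{equation}

The congruence~\eqref{eq:congruence} turns out to be the only relation between the real class and the
intersection numbers.

\begin{prop}\label{prop:pair}
Let $a\in H_k(X(\R),\F)$ and let $\lambda:H^{2k}_G(X,\Z(k))\to\Z$ be a homomorphism such that
$\lambda(\beta)\equiv\langle a,\theta(\beta)\rangle\pmod2$ for all~$\beta$. There exists
$\alpha\in H^{2l}_G(X,\Z(l))_0$ such that $\psi(\alpha)=a$ and $(\alpha\cdot-)=\lambda$.
\end{prop}

\begin{proof}
Let $\tilde a\in H^{2l+N}_G(X,\Z(l))$ correspond to $\sum_i\mathrm{Sq}^{2i}a$ under~(b).
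As $\mathrm{Sq}^1\mathrm{Sq}^{2i}=\mathrm{Sq}^{2i+1}$, we have $\Theta(\tilde a)=a$.
We claim that $\tilde a$ dies in $H_{2k-1}(X',\Z(k))$. It suffices to pair its image with an arbitrary
$\xi\in H^{2k-1}_G(X,\Q/\Z(k))$. The result is the value of
$p_*(\tilde a\smile\xi)\in H^{N-1}(G,\Q/\Z)$ on $S^{N-1}/G$. The Bockstein map~$\partial$, followed
by reduction modulo~$2$, embeds this group into $H^N(G,\F)$. By~(d), it sends our class to
$$
p_*(\tilde a\smile\partial\xi)=\langle a,\theta(\partial\xi)\rangle\,\omega^N
=\lambda(\partial\xi)\,\omega^N,
$$
which vanishes because $\partial\xi$ is torsion. This proves the claim.

By~\eqref{eq:gysin}, we can write $\tilde a=\alpha_0\smile\omega^N$. Then $\Theta(\alpha_0)=a$, so that
$\alpha_0\in H^{2l}_G(X,\Z(l))_0$ and $\psi(\alpha_0)=a$. By~\eqref{eq:congruence}, we have
$\lambda-(\alpha_0\cdot-)=2\lambda'$ for an integral linear form~$\lambda'$. The universal coefficient theorem
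gives $z\in\Lambda_k(X)$ with $\lambda'=\langle z,-\rangle$. By~\eqref{eq:transfer}, the class
$\alpha=\alpha_0+\nu(z)$ is as required.
\end{proof}

\subsection{Hodge classes}

\begin{thm}\label{th:duality}
\begin{enumerate}[(i)]
\item One has $\psi(\Hdg^{2l}_G(X,\Z(l))_0)=\theta(T^k)^\perp$.
\item Assume that $X(\R)=\varnothing$. The class $\omega^{2k}\in H^{2k}_G(X,\F)$ is orthogonal to
$\Hdg^{2l}_G(X,\Z(l))$, for the intersection pairing modulo~$2$ of the manifold $X(\C)/G$, if and only if it is
the reduction of an element of~$T^k$.
\end{enumerate}
\end{thm}

\begin{proof}
The spaces $H^{2l}(X(\C),\Q(l))$ and $H^{2k}(X(\C),\Q(k))$ are dual representations of~$G$, and the
Hodge classes form a subrepresentation of the first. Taking invariants, we see that
$\Hdg^{2l}_G(X,\Z(l))$ and $T^k$ are each other's annihilators. Both subgroups are saturated.

One inclusion in~(i) now follows from~\eqref{eq:congruence}. Conversely, if $a\in\theta(T^k)^\perp$,
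the form $\langle a,\theta(-)\rangle$ factors through the free group $H^{2k}_G(X,\Z(k))/T^k$.
It therefore lifts to an integral form $\lambda$ which vanishes on~$T^k$. The class $\alpha$ given by
Proposition~\ref{prop:pair} annihilates~$T^k$, hence is Hodge.

In~(ii), identify $H^{2l}_G(X,\Z(l))$ with $\Lambda=H_{2k}(X(\C)/G,\Z(k))$. Sufficiency is clear.
If the form $\Lambda\to\F$ defined by $\omega^{2k}$ vanishes on Hodge classes, it lifts to an integral
form which also does. This form is given by some $\beta\in T^k$. The class $\omega^{2k}-\beta$ modulo~$2$ pairs trivially
with~$\Lambda$. By the universal coefficient theorem, it is the reduction of a torsion class of
$H^{2k}_G(X,\Z(k))$, and such classes lie in~$T^k$.
\end{proof}

Theorem~\ref{A} follows. Indeed, when $X(\R)=\varnothing$, an integral curve pairs non-trivially with $\omega^2$ exactly
when it is geometrically irreducible of even geometric genus \cite[Theorem~3.6]{BW1}.

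\begin{rmk}
If $H^2(X,\sO_X)=0$, then $T^1$ is the torsion subgroup of $H^2_G(X,\Z(1))$, which consists of the
classes of torsion line bundles. In addition, $\omega^2$ is the reduction of a torsion class
if and only if it dies in $H^2_G(X,\Q/\Z(1))$. This happens if and only if
$\Pic(X)[2^\infty]\to\Pic(X_\C)^G[2^\infty]$ is not onto (see the proof of \cite[Theorem~3.3]{BW1}).
In this way, Theorem~\ref{A} specialises to \cite[Theorem~A]{BW1}.
\end{rmk}

\section{Cycles with prescribed Borel--Haefliger class}\label{sec:real}

From now on, $X\subset\PP^n_\R$ is a smooth complete intersection defined by real forms
$F=(F_1,\dots,F_c)$ of degrees $\delta_i\geq2$, and we assume that $k\geq1$ and $n\geq3\sum(4\delta_i)^k$.

\begin{prop}\label{prop:onto}
The map $\cl_\R:\CH_k(X)\to H_k(X(\R),\F)$ is onto.
\end{prop}

By Thom's theorem, any class is represented by a map $f$ from a closed $k$-manifold to $X(\R)$.
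Every closed manifold has a nonsingular algebraic model on which all vector bundles are algebraic
\cite[Theorem~4.2]{BT}. After compactifying and resolving, we may thus assume that the source of $f$ is
$M(\R)$, where $M$ is smooth and projective of pure dimension~$k$, and that $f^*\sO(1)$ is
isomorphic to the restriction to $M(\R)$ of an algebraic line bundle $A$ on~$M$. We shall construct a rational map
$M\dashrightarrow X$ which is defined on $M(\R)$ and homotopic to $f$ there. The closure of its graph then
provides the required cycle.

\subsection{Free maps from $\PP^k$}

Let $V=\C^{n+1}$ and let $\widehat X\subset V\setminus\{0\}$ be the cone over $X(\C)$.
Let $S_j$ be the space of forms of degree $j$ in $z_0,\dots,z_k$. Set $o=(1,0,\dots,0)$,
$e=k+2$ and $Y=V\otimes S_e$. We call $y\in Y$ \emph{free} if $F(y)=0$ and the linear map
$$
J_y:V\to\textstyle\bigoplus_iS_{(\delta_i-1)e},\qquad u\mapsto dF(y)u,
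$$
is onto. Put $D=\sum_i\dim S_{\delta_ie}$. An induction shows that $\binom{3k+4}k\leq7^k$, so that
$\dim S_{\delta e}\leq(\delta/2)^k\binom{3k+4}{k}\leq(4\delta)^k$ for $\delta\geq2$. Hence
\begin{equation}\label{eq:n}
n\geq2D+3k.
\end{equation}

\begin{lem}\label{lem:free}
The free elements form a $(2k-1)$-connected manifold $Y^0$. Evaluation at~$o$ is a submersion
$Y^0\to\widehat X$. Its fibres are $(2k-1)$-connected over the complement of a closed algebraic cone
$W\subset\widehat X$ of codimension $>k$, defined over~$\R$.
\end{lem}

\begin{proof}
Let $y$ be free. As $\delta_i\geq2$, we have $y(o)\neq0$. The map $Y\to\bigoplus S_{\delta_ie}$ given by $y'\mapsto dF(y)y'$ is
onto, and it remains so when restricted to the forms vanishing at $o$ on both sides. Thus $Y^0$ is smooth
and evaluation is a submersion.

Let $\Sigma\subset Y$ be the closed set where $J_y$ is not onto. It is the union of the sets
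$\Sigma_\lambda=\{\lambda\circ J_y=0\}$, where $\lambda=(\lambda_i)$ ranges over a projective space of dimension
at most $D-c-1$. Let $\delta$ be the largest $\delta_i$ with $\lambda_i\neq0$. The terms of degree $\delta-1$ in the
equations of $\Sigma_\lambda$ define a cone of dimension at least $\dim\Sigma_\lambda$. As $(\delta-1)$th powers span
$S_{(\delta-1)e}$, there is $g\in S_e$ such that the numbers $\lambda_i(g^{\delta-1})$, for $\delta_i=\delta$, are not all zero.
The intersection of our cone with $V\otimes g\simeq V$ is defined by
$\sum_{\delta_i=\delta}\lambda_i(g^{\delta-1})\,dF_i=0$. It misses $\widehat X$ since $X$ is smooth, hence has dimension at
most~$c$. It follows that $\operatorname{codim}\Sigma_\lambda\geq n+1-c$, and that
\begin{equation}\label{eq:codim}
\operatorname{codim}\Sigma\geq n+2-D.
\end{equation}

We now use the following fact: if $Z$ is a contractible algebraic subset of a complex affine space, defined by $D'$ equations, and if
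$\Sigma'$ is an algebraic subset of codimension at least $D'+2k+1$ in this space, then $Z\setminus\Sigma'$ is
$(2k-1)$-connected. To see this, choose a Whitney stratification of $Z$ adapted to $Z\cap\Sigma'$ and remove the
strata of $Z\cap\Sigma'$ by increasing dimension. A normal slice to such a stratum is defined by $D'$ equations in at
least $D'+2k+1$ variables, so its link is $(2k-1)$-connected \cite[Korollar~1.3]{Ha}. By local triviality, the removal does not change the
homotopy groups in degrees $\leq2k-1$.

In view of \eqref{eq:n} and~\eqref{eq:codim}, this fact applies to the cone $\{F(y)=0\}$, so that $Y^0$ is
$(2k-1)$-connected. For $v\in\widehat X$, let $Y_v=\{y\in Y:y(o)=v\}$. The set $\{y\in Y_v:F(y)=0\}$ is defined by
$D-c$ equations, and scaling $z_1,\dots,z_k$ contracts it. The fact applies to it unless $\Sigma\cap Y_v$ has codimension at most $D-c+2k$
in~$Y_v$. By~\eqref{eq:codim}, the closure $W$ of the set of such $v$ has codimension at least $n+2-2D-2k>k$
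in~$\widehat X$.
\end{proof}

\subsection{The initial data}

We call a section over $M(\C)$ \emph{real} if it is $G$-equivariant.
Embed $M$ in a projective space with coordinates $t_i$. Put $L=\sO_M(2)$, $s=\sum t_i^2\in H^0(M,L)$ and
$$
\phi=-\log\big(|\textstyle\sum t_i^2|/\sum|t_i|^2\big):M(\C)\to[0,\infty].
$$
The zero set of $\phi$ is $M(\R)$. By transversality, we may assume that $f$ avoids the image of~$W$. We may also
assume that it is real analytic. It is then given by an analytic section of $A\otimes V$ over $M(\R)$. For a small regular value $a>0$
of~$\phi$, this section extends to a real holomorphic section $v$ over $\{\phi<3a\}$, with values in $\widehat X\setminus W$.

\begin{lem}\label{lem:y}
There is a smooth real section $y$ of $A\otimes Y$ over $M(\C)$ such that $F(y)=0$ everywhere,
$y(o)=v$ on $\{\phi\leq2a\}$, and $y$ is free on $\{\phi\geq a/2\}$.
\end{lem}

\begin{proof}
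If a submersion onto a manifold of dimension $2k$ has $(2k-1)$-connected fibres, every continuous section over
a closed subset extends to a global one. This is a case of Michael's selection theorem
\cite[Theorem~1.2]{Mi}. Continuous sections can moreover be smoothed. As $G$ acts freely on $\{\phi>0\}$, we may apply this
over $\{\phi>0\}/G$. By Lemma~\ref{lem:free}, we first obtain a free real section with value $v$ at~$o$ over
$\{0<\phi<3a\}$, and then a smooth free real section over $\{\phi>0\}$ which agrees with it where $\phi\leq2a$. Finally, substitute
$\chi z_1,\dots,\chi z_k$ for $z_1,\dots,z_k$, where $\chi$ is a real function of $\phi$ which vanishes near $0$ and equals~$1$ on
$[a/2,\infty]$. The result is $vz_0^e$ near $M(\R)$, hence extends.
\end{proof}

Fix a $G$-invariant metric on~$A$. We introduce a small parameter $\varepsilon>0$ and a large integer~$m$.
\emph{Constants denoted by $C$ may depend on all of the preceding data, but not on $\varepsilon$ or~$m$. All assertions are made for $m$ large enough
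in terms of~$\varepsilon$.}

Choose a smooth convex function $\kappa$ on $[0,\infty)$ with $\frac12\leq\kappa'\leq1$, with $\kappa'=1$ on $[2a,\infty)$, and
with $\kappa(a)=0$ and $\kappa''(a)=\varepsilon^{-2}$. Let $\rho=\kappa(\phi)$ and $H=\{\rho=0\}$. Multiply the
Fubini--Study norm of $L$ by the smooth function $\exp(\phi-\rho)$, so that $|s|=\exp(-\rho)$. The curvature $\Omega$ of the new metric is at least half
that of the old one. Because of the term in~$\kappa''$, we have
\begin{equation}\label{eq:wall}
|d\rho|_\Omega\leq C\varepsilon\quad\text{near }H.
\end{equation}
Distances and volumes will refer to the K\"ahler form $m\Omega$, and $B(p)$ is the closed unit ball around~$p$. For large~$m$, balls of bounded radius are
uniformly close to Euclidean ones. Let $\sigma=s^m$.

\begin{lem}\label{lem:tau}
There is a real $\xi\in H^0(M,L^m)^{k+1}$ with $|\xi|\leq C$ such that $\tau=(\sigma,0,\dots,0)+\xi$ satisfies
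$|\tau|\geq1/C$ everywhere.
\end{lem}

\begin{proof}
Let $\mathcal N$ be a maximal $1$-separated subset of the compact set $\{\rho\geq0\}$, which misses $M(\R)$. For $p\in\mathcal N$, let
$\sigma_p$ be the Gaussian section of $L^m$ at~$p$: the $m$th power of a normal holomorphic frame, cut off in a small neighbourhood of~$p$
which is independent of~$m$ and disjoint from its conjugate. Then $|\sigma_p|\geq1/C$ on $B(p)$, one has
$|\sigma_p|+|\nabla\sigma_p|\leq C\exp(-\mathrm{dist}(p,\cdot))$, and $\db\sigma_p$ is exponentially small in~$m$. Let $\xi$ be the sum of
$\sum b_p\sigma_p$ and of its conjugate, where the $b_p$ are independent and uniformly distributed in the unit polydisc of $\C^{k+1}$.
We always have $|\xi|+|\nabla\xi|\leq C$.

Fix a small $\eta>0$ and let $R=2\log(1/\eta)$. Let $\xi_p$ be the part of $\xi$ which involves only those $b_q$ for which $q$ or $\bar q$ is within
distance $R$ of~$p$. Then $|\xi-\xi_p|\leq\eta$ on $B(p)$. Let a prime denote the last $k$ coordinates. Call $p$ \emph{bad} if $|\xi_p|\leq2\eta$
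somewhere on $B(p)$, or if $|\xi'_p|\leq2\eta$ somewhere on $B(p)\cap H$. These two sets are covered by $C\eta^{-2k}$ and $C\eta^{1-2k}$ balls of
radius~$\eta$, respectively. At a given point of $B(p)$, the inequalities $|\xi_p|\leq C\eta$ and $|\xi_p'|\leq C\eta$ have probability at most $C\eta^{2k+2}$ and
$C\eta^{2k}$, as one sees by letting $b_p$ alone vary. Thus $p$ is bad with probability at most $C\eta$. This event is independent of
the collection of all but $CR^{4k}$ of the others. By the Lov\'asz local lemma \cite[Corollary~5.1.2]{AS}, if $\eta$ is small enough, independently of $\varepsilon$
and~$m$, there is an outcome with no bad point. Correcting $\xi$ by an exponentially small section and averaging under~$G$, we obtain a real holomorphic $\xi$
with $|\xi|\geq\eta/2$ on $\{\rho\geq0\}$ and $|\xi'|\geq\eta/2$ on~$H$.

The lower bound on $|\tau|$ is now clear where $|\sigma|\leq\eta/4$ and where $|\sigma|\geq1+\sup|\xi|$. At the remaining points
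$|m\rho|\leq C$. Their distance to $H$ tends to~$0$ as $m\to\infty$, so that $|\tau|\geq|\xi'|\geq\eta/4$ there.
\end{proof}

\subsection{Three estimates}

Put $\mu=|\tau|$. Up to bounded factors, $\mu$ equals $1+|\sigma|$. We view $\tau$ as a morphism $M\to\PP^k$ and set
$\Omega_m=m\Omega+\tau^*\Omega_{\mathrm{FS}}$. For a $(0,q)$-form $\zeta$ with values in $A^i\otimes L^{jm}$, where $i$ and $j$ remain bounded, put
$$
|\zeta|_*=\mu^{1-j}|\zeta|_{\Omega_m},\qquad\|\zeta\|^2=\sup_p\int_{B(p)}|\zeta|_*^2 .
$$
The volume form is still that of $m\Omega$.

\begin{lem}\label{lem:dbar}
If $j\geq2$ and $q\geq1$, any smooth $\db$-closed $\zeta$ can be written as $\db u$ with $u$ smooth and $\|u\|\leq C\|\zeta\|$.
\end{lem}

\begin{proof}
View $\zeta$ as a $(k,q)$-form on $(M(\C),\Omega_m)$ with values in $K_M^{-1}\otimes A^i\otimes L^{jm}$, where $K_M^{-1}$ is metrised by $m\Omega$ and the rest by $|\cdot|_*$.
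The square of its $L^2$ norm $\|\zeta\|_2$ is then $\int|\zeta|_*^2$. The curvature of this line bundle is
$m\Omega+(j-1)\tau^*\Omega_{\mathrm{FS}}$ plus a form independent of~$m$, hence is at least $\Omega_m/2$. Let $P=\db+\db^*$. The
Bochner--Kodaira--Nakano inequality gives $\|w\|_2\leq C\|Pw\|_2$ for all $(k,q')$-forms $w$ with $q'\geq1$. Let $w=(P^2)^{-1}\zeta$ and $u=\db^*w$.
Then $\db w=0$, $u=Pw$ and $\db u=\zeta$.

Let $\beta=\exp(-\gamma\,\mathrm{dist}(p,\cdot))$, so that $|d\beta|_{\Omega_m}\leq\gamma\beta$. Integration by parts yields
$$
\|P(\beta w)\|_2^2=\mathrm{Re}\langle\beta\zeta,\beta w\rangle+\|[P,\beta]w\|_2^2
\leq\|\beta\zeta\|_2\|\beta w\|_2+C\gamma^2\|\beta w\|_2^2 .
$$
For a small fixed~$\gamma$, it follows that $\|\beta w\|_2$, $\|P(\beta w)\|_2$ and hence $\|\beta u\|_2$ are at most $C\|\beta\zeta\|_2$.
Covering $M(\C)$ by unit balls, we find $\|\beta\zeta\|_2\leq C\|\zeta\|$. As $p$ is arbitrary, the lemma follows.
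\end{proof}

\begin{lem}\label{lem:division}
If $j>e$, any holomorphic section $U$ of $A^i\otimes L^{jm}$ can be written as $\sum_{|\alpha|=j-e}\tau^\alpha U_\alpha$, where the $U_\alpha$ are holomorphic sections of
$A^i\otimes L^{em}$ and $\|U_\alpha\|\leq C\|U\|$.
\end{lem}

\begin{proof}
It suffices to lower $j$ by one. We work with forms with values in $\bigwedge^*\C^{k+1}$, on which contraction $\iota$ with $\tau$ anticommutes with~$\db$.
The section $g=\bar\tau/\mu^2$ of $L^{-m}\otimes\C^{k+1}$ satisfies $\iota g=1$ and $|g|=1/\mu$. As $\Omega_m\geq\tau^*\Omega_{\mathrm{FS}}$, it also satisfies
$|\db g|_{\Omega_m}\leq C/\mu$. The $(0,q)$-forms $\eta_q=g\wedge(\db g)^q\,U$ thus have norm at most $C\|U\|$. One has $\iota\eta_0=U$ and
$\db\eta_q=\iota\eta_{q+1}$. Put $\zeta_k=\eta_k$. Given a closed form $\zeta_{q+1}$ with $\iota\zeta_{q+1}=\iota\eta_{q+1}$, solve $\db u_q=\zeta_{q+1}$ by
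Lemma~\ref{lem:dbar}, which applies since $j-k-1\geq2$. Then $\zeta_q=\eta_q+\iota u_q$ is closed and $\iota\zeta_q=\iota\eta_q$.
In the end, $\zeta_0$ is holomorphic, $\iota\zeta_0=U$ and $\|\zeta_0\|\leq C\|U\|$.
\end{proof}

The next estimate is the reason for introducing~$\varepsilon$.

\begin{lem}\label{lem:sup}
Any holomorphic section $w$ of $A\otimes L^{em}$ over $B(p)$ satisfies
$$|w(p)|_*\leq C\varepsilon\sqrt m\,\Big(\int_{B(p)}|w|_*^2\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Over $B(p)$, choose nearly Euclidean holomorphic coordinates centred at~$p$, and holomorphic frames of $A$ and $L^m$ whose norms lie between $1/C$ and~$C$.
If $B(p)$ misses~$H$, then $\mu$ is comparable on $B(p)$ either to~$1$ or to~$|\sigma|$. We apply the mean value inequality to $w$ or to $w/\sigma^{e-1}$, and use $\varepsilon\sqrt m\geq1$.

Otherwise, write $\sigma=\sigma(p)\exp(t)$ in the frame, with $t$ holomorphic and $t(p)=0$. Then $\mathrm{Re}(t)+m(\rho-\rho(p))$ is bounded. Let
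$R=\sqrt m\,|d\rho(p)|_\Omega$. As $a$ is a regular value, $R$ tends to infinity with~$m$, and $t/R$ approaches a linear form of norm comparable to~$1$. We may therefore take $t/R$ as the first coordinate
on a smaller ball. The function $\mu$ is comparable to $\mu(p)$ on the polydisc of radii $(1/R,1/C,\dots,1/C)$. The mean value inequality on this polydisc
gives the estimate with constant $CR$, and $R\leq C\varepsilon\sqrt m$ by~\eqref{eq:wall}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:onto}}

Write $y=\sum y_\alpha z^\alpha$ and consider the smooth real section $\tilde x=y(\tau)=\sum y_\alpha\tau^\alpha$ of $A\otimes L^{em}\otimes V$.
It satisfies $F(\tilde x)=0$ and $|\tilde x|\leq C\mu^e$.

\emph{Step 1: an approximate holomorphic solution.}
The derivative of any section which depends on neither $\varepsilon$ nor $m$ has norm at most $Cm^{-1/2}$. All monomials $\tau^\alpha$ other than $\tau_0^e$ are bounded
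by $C\mu^{e-1}$. The coefficient of $\tau_0^e$ is holomorphic on $\{\phi<2a\}$, and $\mu\leq C$ elsewhere. Hence $|\db\tilde x|_*\leq Cm^{-1/2}$.
Lemma~\ref{lem:dbar} and averaging give a real holomorphic section $x_0$ with $\|x_0-\tilde x\|\leq Cm^{-1/2}$.

Over any ball $B(p)$, there is a holomorphic section $x^p$ with $|x^p-\tilde x|_*\leq Cm^{-1/2}$. Indeed, it suffices to freeze the $y_\alpha$ at $p$ in a local frame of~$A$,
except that we keep the coefficient $v$ of $\tau_0^e$ if $\phi(p)\leq3a/2$. Lemma~\ref{lem:sup}, applied to $x_0-x^p$, shows that $|x_0-\tilde x|_*\leq C\varepsilon$ everywhere.
Consequently $|F(x_0)|_*\leq C|x_0-\tilde x|_*$, and
\begin{equation}\label{eq:initial}
\|F(x_0)\|\leq Cm^{-1/2}.
\end{equation}

\emph{Step 2: the linearised equation.}
For each $i$ and each $\alpha$ with $|\alpha|=(\delta_i-1)e$, there is a smooth section $n_{i\alpha}$ of $A^{1-\delta_i}\otimes V$, independent of $\varepsilon$ and~$m$,
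such that the vector of forms
$$
E_{i\alpha}=dF(y)n_{i\alpha}-(0,\dots,z^\alpha,\dots,0),
$$
with $z^\alpha$ in position~$i$, is zero over $\{\phi\geq a/2\}$ and vanishes at $o$ everywhere. Indeed, these conditions are affine. They can be met locally, because $J_y$ is onto
near $\{\phi\geq a/2\}$ and $dF(v)$ is onto over $\{\phi<a/2\}$. One then uses a partition of unity.

Let $U=(U_i)$ be holomorphic sections of $A^{\delta_i}\otimes L^{\delta_iem}$. Write $U_i=\sum\tau^\alpha U_{i\alpha}$ by Lemma~\ref{lem:division} and put
$\tilde w=\sum n_{i\alpha}U_{i\alpha}$. Then $dF(\tilde x)\tilde w-U=\sum E_{i\alpha}(\tau)U_{i\alpha}$. As $E_{i\alpha}(o)=0$, the pointwise norm $|\cdot|_*$ of this section is at most
$C\mu^{-1}\sum|U_{i\alpha}|_*$. It is supported in $\{\phi\leq a/2\}$, where $\mu\geq\exp(ma/4)/C$. In addition, $\|\db\tilde w\|\leq Cm^{-1/2}\|U\|$.
By Lemma~\ref{lem:dbar}, there is therefore a holomorphic section $w$ such that
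\begin{equation}\label{eq:linear}
\|w\|\leq C\|U\|,\qquad\|dF(\tilde x)w-U\|\leq Cm^{-1/2}\|U\|.
\end{equation}
If $U$ is real, we may take $w$ real.

\emph{Step 3: iteration.}
Define $x_{j+1}=x_j-w_j$, where $w_j$ is given by Step~2 for $U=F(x_j)$. Whenever $|x-\tilde x|_*\leq1$, we have
$$|(dF(x)-dF(\tilde x))w|_*\leq C\,|x-\tilde x|_*\,|w|_*.$$
By~\eqref{eq:linear}, there is thus an $\varepsilon_0>0$, independent of $\varepsilon$ and~$m$, such that $\|F(x_{j+1})\|\leq\frac12\|F(x_j)\|$ provided that $x_j$ and
$x_{j+1}$ satisfy $\sup|x-\tilde x|_*\leq\varepsilon_0$. On the other hand, if this halving has taken place at all earlier steps, then \eqref{eq:initial}, \eqref{eq:linear} and
Lemma~\ref{lem:sup} give
$$
|x_{j+1}-\tilde x|_*\leq C\varepsilon+C\varepsilon\sqrt m\sum_{i\leq j}2^{-i}m^{-1/2}\leq C\varepsilon .
$$
Fix $\varepsilon$ so small that this is at most $\varepsilon_0$. By induction, the $x_j$ converge to a real holomorphic, hence algebraic, section $x$ with $F(x)=0$ and
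$|x-\tilde x|\leq\varepsilon_0\mu^{e-1}$.

On $M(\R)$, we have $\tilde x=v\tau_0^e$, so that $|x/\sigma^e-v|\leq C/\mu$. This tends to~$0$ uniformly as $m\to\infty$. For large~$m$, the section $x$ thus defines
a rational map $M\dashrightarrow X$ which is regular along $M(\R)$ and homotopic to~$f$ there. \qed

\section{The defect of the real integral Hodge conjecture}\label{sec:defect}

\subsection{Varieties with no real point}

We call a real variety \emph{pointless} if it has no real point. A \emph{nonreal function field} is a finitely generated extension of $\R$ in which $-1$ is a sum of squares.
By the Artin--Lang theorem, these are the function fields of the smooth projective pointless varieties.
Let $Q_j$ be the pointless smooth quadric of dimension~$j$. We use three known results.

\begin{enumerate}[(1)]
\item (Ischebeck and Sch\"ulting \cite{IS}.) The kernel of $\cl_\R$ on $\CH_k(X)$ is generated by the subvarieties whose real points are not Zariski dense. Equivalently, it is generated by the
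classes $g_*[M]$, where $M$ is smooth, projective and pointless of dimension $k$ and $g:M\to X$ is a morphism.
\item (Beraldo \cite[Theorem~1]{Be}.) Over a nonreal function field of transcendence degree~$j$, forms of positive degrees $a_i$ in more than $\sum a_i^j$ variables have a non-trivial common zero.
\item (Rost; see \cite[\S8]{KM}.) The quadric $Q=Q_{2^b-1}$ carries a projector $\varrho\in\CH_{2^b-1}(Q\times Q)$ which becomes $Q\times\mathrm{pt}+\mathrm{pt}\times Q$ over~$\C$. For $0<j<2^b-1$,
the group $\varrho_*\CH_j(Q)$ is $\F$ if $j+1$ is a power of~$2$, and is zero otherwise.
\end{enumerate}

\begin{lem}\label{lem:rost}
Let $j>0$ and let $\Gamma$ be an abelian group. Suppose given homomorphisms $\gamma:\CH_j(B)\to\Gamma$, for all smooth projective pointless~$B$, which are compatible with push-forwards.
Their images generate a group of order at most~$2$, which is zero unless $j+1$ is a power of~$2$.
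\end{lem}

\begin{proof}
Any such $B$ admits a rational map to $Q=Q_{2^b-1}$ for all large~$b$. Resolving it, we see that any finite set of values of $\gamma$ lies in $\gamma(\CH_j(Q))$ for some large~$b$.
For $z\in\CH_j(Q)$, the two projections of $\varrho\cdot\mathrm{pr}_1^*z$ are $z$ and $\varrho_*z$. Hence $\gamma(z)=\gamma(\varrho_*z)$, and~(3) applies.
\end{proof}

For $B$ smooth, projective and pointless of dimension~$j$, let $\omega^{2j}[B]\in\F$ be the value of $\omega^{2j}$ on $B(\C)/G$. Pairing cycle classes with $\omega^{2j}$ defines
homomorphisms as in Lemma~\ref{lem:rost}. Hence
\begin{equation}\label{eq:omega}
\omega^{2j}[B]=0\quad\text{unless $j+1$ is a power of }2.
\end{equation}
On the other hand, $Q_j(\C)/G$ is the Grassmannian of planes in $\R^{j+2}$, on which $\omega$ is the first Stiefel--Whitney class of the tautological bundle.
By Pieri's formula, $\omega^{2j}[Q_j]$ is the Catalan number $\frac1{j+1}\binom{2j}{j}$ modulo~$2$. It equals~$1$ when $j+1$ is a power of~$2$.

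\begin{lem}\label{lem:planes}
Let $K$ be a nonreal function field of transcendence degree~$j$.
\begin{enumerate}[(i)]
\item If $n\geq\sum_i\delta_i^{t+j}+t$, then $X_K$ contains a $t$-plane.
\item If $n\geq2\sum_i\delta_i^{t+j+1}+2t+2$, any two $t$-planes of $X_K$ are joined by a chain of $t$-planes in which consecutive members lie in a common $(t+1)$-plane of~$X_K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi\subset X_K$ be a $t$-plane. The vanishing of $F_i$ on the span of $\Pi$ and a point $x$ is expressed by $\binom{\delta_i-a+t}{t}\leq\delta_i^t$ forms of degree $a$ in~$x$,
for each $1\leq a\leq\delta_i$. The $j$th powers of the degrees of these forms add up to at most $\delta_i^{t+j+1}$. Assertion~(i) follows from~(2) by induction on~$t$.

Let $\Pi\neq\Pi'$ be as in~(ii). Applying~(2) on a complement of their span, we find a point $x$ outside this span such that $\langle\Pi,x\rangle$ and $\langle\Pi',x\rangle$ lie in~$X_K$.
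Replace $\Pi$ with the span of $x$ and of a hyperplane of $\Pi$ containing $\Pi\cap\Pi'$, and do the same for~$\Pi'$. This increases $\dim(\Pi\cap\Pi')$, and we conclude by induction.
\end{proof}

\subsection{The kernel of $\psi$}

Let $h\in H^2_G(X,\Z(1))$ be the hyperplane class, so that $\Theta(h)=h_\R$. Since $2k<d$, all classes in $H^{2l}_G(X,\Z(l))$ are Hodge. The Lefschetz hyperplane theorem,
the Hochschild--Serre spectral sequence and the projective bundle formula give
$$
H^{2k}_G(X,\Q/\Z(k))=\bigoplus_{j=0}^kh^{k-j}\smile H^{2j}(G,\Q/\Z(j)).
$$
For $j>0$, the group $H^{2j}(G,\Q/\Z(j))$ vanishes if $j$ is even. If $j$ is odd, it has order~$2$ and is generated by the image of $\omega^{2j}\in H^{2j}(G,\F)$. By duality, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda_k(X)=\Z\oplus\bigoplus_{j\text{ odd},\ j\leq k}\F,
\end{equation}
with coordinates $I_0=\langle-,h^k\rangle$ and $I_j=\langle-,h^{k-j}\omega^{2j}\rangle$.

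\begin{lem}\label{lem:kernu}
The kernel of $\nu$ is the sum of the summands $\F$ in~\eqref{eq:Lambda} for which $j>k-r$.
\end{lem}

\begin{proof}
By~\eqref{eq:gysin}, this kernel consists of the images of the classes $\eta\in H^{2l+N-1}_G(X,\Z(l))$. They are torsion, so that $I_0(\eta)=0$. By~(d), we have
$I_j(\eta)=\deg(\Theta(\eta)h_\R^{k-j})$, which vanishes if $j\leq k-r$. If $j$ is odd and $k-r<j\leq k$, choose $u\in H^{l+j}(X(\R),\F)$ with $\deg(uh_\R^{k-j})=1$.
Let $\eta$ correspond to $u$ under~(b). Then $\Theta(\eta)$ is $u$ plus terms of higher degree. Hence $I_j(\eta)=1$, and $I_{j'}(\eta)=0$ for $j'<j$. These classes span the stated subgroup.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Let $g:M\to X$ be as in~(1), with $M$ connected. The map $\nu$ of~\eqref{eq:gysin} for $M$ identifies $\Lambda_k(M)=H_{2k}(M(\C)/G,\Z(k))$ with $H^0_G(M,\Z)=\Z$.
As $\nu$ commutes with push-forwards, we have $\cl(g_*[M])=\nu(z_g)$, where $z_g\in\Lambda_k(X)$ is the image of the fundamental class of $M(\C)/G$.
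We claim that the $z_g$ generate
$$
\Lambda^\alg=\{z\in\Lambda_k(X):I_j(z)=0\text{ whenever $j+1$ is not a power of }2\}.
$$
By Bertini's theorem, $k-j$ general real hyperplanes cut out on $M$ a smooth pointless variety $B$, of dimension~$j$ or empty. For odd~$j$, we have $I_j(z_g)=\omega^{2j}[B]$. Thus $z_g\in\Lambda^\alg$
by~\eqref{eq:omega}.

Conversely, Lemma~\ref{lem:planes}~(i) provides a $k$-plane in $X_\C$. Viewed as a real variety, it has coordinates $(1,0,\dots,0)$. Let now $0<j\leq k$ be such that $j+1$ is a power
of~$2$. The same lemma provides a $(k-j)$-plane in $X$ over $\R(Q_j)$. It spreads out to a projective bundle $M$ over a smooth blow-up $B$ of~$Q_j$, with a morphism $g:M\to X$ which is
linear on the fibres. Then $I_j(z_g)=\omega^{2j}[B]=\omega^{2j}[Q_j]=1$. For $j'>j$, we have $I_{j'}(z_g)=0$, since $\omega^{2j'}$ vanishes on~$B$. The claim follows.

By~(1), we have shown that
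\begin{equation}\label{eq:image}
\cl(\Ker(\cl_\R))=\nu(\Lambda^\alg).
\end{equation}
Since $\cl_\R$ is onto by Proposition~\ref{prop:onto}, and since $\Ker(\psi)$ is the image of~$\nu$, the cokernel of $\cl$ is $\Lambda_k(X)/(\Lambda^\alg+\Ker(\nu))$.
Theorem~\ref{B} now results from Lemma~\ref{lem:kernu}, the least odd $j$ for which $j+1$ is not a power of $2$ being~$5$. \qed

\begin{rmk}
The inclusion $\cl(\Ker(\cl_\R))\subseteq\nu(\Lambda^\alg)$ and Lemma~\ref{lem:kernu} use no bound on the degrees. Thus, the real integral Hodge conjecture for $k$-cycles fails on every smooth real complete intersection
with $r+5\leq k<d/2$.
\end{rmk}

\section{Torsion $k$-cycles}\label{sec:chow}

We now assume that $n\geq\sum(4\delta_i)^{k+1}$. This implies the previous bound, as well as $n\geq2\sum\delta_i^{k+1}+2k+2$.

\subsection{Cycles over nonreal function fields}

\begin{lem}\label{lem:chowK}
If $K$ is a nonreal function field of transcendence degree $j\leq k$, the degree map $\CH_{k-j}(X_K)\to\Z$ is an isomorphism.
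\end{lem}

\begin{proof}
Put $i=k-j$ and fix an $i$-plane $\Pi\subset X_K$, by Lemma~\ref{lem:planes}~(i). For $0\leq t\leq i$, let $\mathcal G_t\subseteq\CH_i(X_K)$ be generated by the push-forwards of the total spaces of the families of $t$-planes of $X_K$
parametrised by smooth projective integral $K$-varieties $B$ of dimension $i-t$. Then $\mathcal G_0=\CH_i(X_K)$. Put $\mathcal G_{i+1}=0$.

Suppose that the generic members of two families over $B$ lie in a common $(t+1)$-plane of $X_{K(B)}$. After blowing up~$B$, the two families become hyperplane subbundles of one family
of $(t+1)$-planes. As divisors, they differ by the pull-back of a divisor class of~$B$. Their classes in $X_K$ thus agree modulo~$\mathcal G_{t+1}$. By Lemma~\ref{lem:planes}~(ii) over the field $K(B)$, which has transcendence
degree $k-t$, any family has the same class modulo $\mathcal G_{t+1}$ as a constant family contained in~$\Pi$. The class of the latter is zero if $t<i$, and is a multiple of $[\Pi]$ if $t=i$.
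Hence $[\Pi]$ generates $\CH_i(X_K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

For $0\leq j\leq k$, let $\mathcal F_j\subseteq\CH_k(X)$ be generated by the push-forwards of the groups $\CH_k(Z\times X)$, where $Z$ ranges over the projective pointless varieties of dimension at most~$j$.
By~(1), we have $\mathcal F_k=\Ker(\cl_\R)$. By Lemma~\ref{lem:chowK}, the group $\mathcal F_0$ is generated by the norm of a complex $k$-plane, which has degree~$2$.

\begin{lem}\label{lem:graded}
For $0<j\leq k$, the group $\mathcal F_j/\mathcal F_{j-1}$ has order at most~$2$. It vanishes unless $j+1$ is a power of $2$ and $j\leq k-r$.
\end{lem}

\begin{proof}
Let $Z$ be integral, projective and pointless of dimension~$j$. By Lemma~\ref{lem:chowK} and the localisation sequence, the image in $\mathcal F_j/\mathcal F_{j-1}$ of a $k$-cycle on $Z\times X$ depends only on the degree
of its generic fibre over~$Z$. Let $\gamma(Z)$ be this image when the degree is~$1$. These elements generate $\mathcal F_j/\mathcal F_{j-1}$.

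Let $Z\to Z'$ be a surjection onto a projective pointless variety. Pushing cycles forward to $Z'\times X$ shows that $\gamma(Z)=\deg(Z/Z')\,\gamma(Z')$ if $\dim Z'=j$, and that $\gamma(Z)=0$ otherwise.
Thus $\gamma$, extended linearly to $j$-cycles, is compatible with push-forwards.

To check that it respects rational equivalence, it suffices to consider a principal divisor $\sum n_iZ_i$ on a smooth projective integral pointless variety $B$ of dimension $j+1$.
By Lemma~\ref{lem:planes}~(i), there is a $(k-j)$-plane in $X_{\R(B)}$. Let $\Gamma\subset B\times X$ be its closure. The class $Z_i\cdot\Gamma\in\CH_k(Z_i\times X)$ has generic degree~$1$, since $\Gamma\cdot h^{k-j}$ pushes forward to~$[B]$.
As $\sum n_iZ_i\cdot\Gamma=0$ in $\CH_k(B\times X)$, we get $\sum n_i\gamma(Z_i)=0$.

Lemma~\ref{lem:rost} now gives everything except the vanishing for $j>k-r$. In that case $h_\R^{k-j}\neq0$. By Proposition~\ref{prop:onto} in dimension $k-j$ and by~\eqref{eq:congruence},
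there is a $(k-j)$-cycle $z$ of odd degree on~$X$ (a real point if $j=k$). The cycle $Z\times z$ pushes forward to zero in~$X$, because $j>0$. Hence $\deg(z)\gamma(Z)=0$, and $\gamma(Z)=0$.
\end{proof}

Let $t$ be the number of integers $0<j\leq k-r$ such that $j+1$ is a power of~$2$. Thus $t=0$ if $k<r$, and $t=\lfloor\log_2(k-r+1)\rfloor$ otherwise.
By Lemma~\ref{lem:graded}, the index of $\mathcal F_0$ in $\mathcal F_k$ is at most~$2^t$. By~\eqref{eq:image} and Lemma~\ref{lem:kernu}, we have $\cl(\mathcal F_k)=\Z\oplus(\F)^t$, and $\cl$ maps $\mathcal F_0$ isomorphically onto
the first summand. It follows that $\cl$ is injective on~$\mathcal F_k$. As $\Ker(\cl)\subseteq\Ker(\cl_\R)=\mathcal F_k$, it is injective on $\CH_k(X)$.

Since $H^{2l}(X(\C),\Z)=\Z$, a norm argument now shows that the classes of degree~$0$ in $\CH_k(X)$ are killed by~$2$. They form the torsion subgroup. By~\eqref{eq:congruence}, a cycle has even degree
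if and only if its Borel--Haefliger class is orthogonal to $h_\R^k$, and its degree can then be made zero by adding an element of~$\mathcal F_0$. In view of Proposition~\ref{prop:onto}, we obtain an exact sequence
$$
0\to(\F)^t\to\CH_k(X)_{\mathrm{tors}}\xrightarrow{\ \cl_\R\ }(h_\R^k)^\perp\to0 .
$$
This gives the structure of $\CH_k(X)$. Finally, by~\eqref{eq:congruence}, the image of the torsion subgroup is orthogonal to $H^k_\alg(X(\R),\F)$, which contains $h_\R^k$. Hence
$(h_\R^k)^\perp=H^k_\alg(X(\R),\F)^\perp$. \qed

\end{document}
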